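# An elementary proof of the Bracci–Fornæss boundary open mapping theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bracci and Fornæss proved that the local image of a holomorphic map between strongly pseudoconvex domains, at a super-regular contact point, eventually contains every cone and every admissible set. Their proof uses the Julia–Wolff–Carathéodory theorems of Rudin and of Abate, and the exposing theorem of Diederich, Fornæss and Wold. We give a short, self-contained proof that uses none of these. It rests on two elementary lemmas in one complex variable and a linear rescaling. It needs only $C^2$ boundaries, and the source domain need not be pseudoconvex.

## 1. Introduction

### The theorem

For a domain $D\subset\mathbb C^n$, let $d_D(z)=\operatorname{dist}(z,\partial D)$, let $k_D$ be the Kobayashi distance, and let $\nu_p$ be the *inner* unit normal at a smooth boundary point $p$. Euclidean balls are written $B(p,r)$. The *cones* with vertex $p$ are the sets
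$$\Gamma_D(p,M)=\{z\in D:\ |z-p|<M\,d_D(z)\},\qquad M>1 .$$

Let $f:D\to D'$ be a holomorphic map between domains in $\mathbb C^n$. Following [BF], $p\in\partial D$ is a *super-regular contact point* of $f$ if these two conditions hold.

**(R)** $\displaystyle\liminf_{z\to p}\ d_{D'}(f(z))/d_D(z)<\infty$.

**(J)** For every $M>1$, $\ \liminf|\det df(z)|>0$ as $z\to p$ in $\Gamma_D(p,M)\cap(p+\mathbb C\nu_p)$.

Let $q\in\partial D'$, and let $\pi$ be the orthogonal projection onto the complex line $q+\mathbb C\nu_q$. A set $A\subset D'$ with $q\in\overline A$ is *admissible at $q$* if for every $\varepsilon>0$ there are $\delta>0$ and $M>1$ such that
$$\pi(w)\in\Gamma_{D'}(q,M)\quad\text{and}\quad k_{D'}(w,\pi(w))<\varepsilon\qquad\text{for all }w\in A\cap B(q,\delta).$$

**Theorem A** (Bracci–Fornæss [BF, Theorems 1.1 and 3.6]). *Let $D,D'\subset\mathbb C^n$ be bounded strongly pseudoconvex domains with smooth boundary. Let $f:D\to D'$ be holomorphic, with a super-regular contact point $p$. Then there is $q\in\partial D'$ with the following property. If $\eta>0$ and $A\subset D'$ is a cone with vertex $q$, or any set admissible at $q$, then for some $\delta>0$*
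$$A\cap B(q,\delta)\subset f(D\cap B(p,\eta)).$$

### Previous work

To my knowledge, the proof in [BF] is the only one in the literature. It first treats the ball, using Rudin's Julia–Wolff–Carathéodory theorem [R, §8.5], Jacobian estimates for parabolic and hyperbolic automorphisms, and a Koebe-type lemma. It then reduces the general case to the ball by two substantial results. One is Abate's Julia–Wolff–Carathéodory theorem for strongly pseudoconvex domains [A]. The other is the theorem of Diederich, Fornæss and Wold [DFW] that $D'$ can be embedded in a ball so that $q$ goes to the sphere.

Julia–Wolff–Carathéodory theory has since been developed further. Bracci, Saracco and Trapani [BST] gave an intrinsic version for strongly pseudoconvex domains. Arosio and Fiacchi [AF] treated convex domains of finite type, including strongly convex $C^2$ domains, using Gromov hyperbolicity, complex geodesics and scaling.

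### What is new

The main contribution is the proof. It uses no Julia–Wolff–Carathéodory theorem, not even the one in the disc. It also uses no embedding theorem, holomorphic peak functions, complex geodesics, or quoted estimates for invariant metrics. Its tools are the Poisson and Schwarz integral formulas, the minimum principle, the Schwarz lemma, Montel's theorem, the contraction principle, and the standard identity (3) below.

The proof gives a somewhat stronger statement.

**Theorem 1.** *Let $D\subset\mathbb C^n$ be any domain with $C^2$ boundary near $p\in\partial D$. Let $D'\subset\mathbb C^n$ be a bounded strongly pseudoconvex domain with $C^2$ boundary. Let $f:D\to D'$ be holomorphic and satisfy* (R) *and* (J). *Then $f$ has a non-tangential limit $q\in\partial D'$ at $p$. Moreover, for all $M>1$ and $\eta>0$ there is $\varepsilon>0$ such that*
$$\{w\in D':\ k_{D'}(b,w)<\varepsilon\}\subset f(D\cap B(p,\eta))\qquad\text{for every }b\in\Gamma_{D'}(q,M)\cap B(q,\varepsilon).$$

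*Theorem 1 implies Theorem A.* For a cone, take $b=w$. For an admissible set $A$, first fix $M$ such that $\pi(w)\in\Gamma_{D'}(q,M)$ for all $w\in A$ near $q$. Take $\varepsilon$ from Theorem 1. If $w\in A$ is close enough to $q$, then $b=\pi(w)$ lies in $\Gamma_{D'}(q,M)\cap B(q,\varepsilon)$ and $k_{D'}(b,w)<\varepsilon$. ∎

In [BF, Remark 3.7] the authors ask for a proof that avoids [DFW]. They also ask for a proof of their estimate (3.1) that avoids [A]. The argument below gives both, since their (3.1) follows at once from (5) restricted to the normal line.

Several of the ideas are classical. The dilations are those of Pinchuk's scaling method [P], also used in [AF]. The passage to the limit in Step 1 follows the usual proof of Julia's lemma. Controlling analytic discs by plurisubharmonic functions is a standard device; see [S]. Lemma 3 is a known fact of potential theory, proved here by a barrier argument familiar from free boundary problems; compare [CS, Lemma 11.17]. The idea of concluding by renormalization and compactness is already in [BF].

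## 2. Preliminaries and two lemmas

Let $\mathbb D$ be the unit disc and $\mathbb H=\{\operatorname{Re}\zeta>0\}$. We write points of $\mathbb C^n$ as $z=(z_1,\tilde z)$ with $\tilde z\in\mathbb C^{n-1}$, and put $e_1=(1,0)$. Sequences of points in $\mathbb C^n$ carry superscripts. The letter $C$ denotes constants that depend only on $D,D',f,p$ and may change from line to line.

We use strong pseudoconvexity in its standard form: $D'$ has a $C^2$ defining function $\rho$ that is strictly plurisubharmonic on a neighbourhood of $\overline{D'}$. Thus $\rho<0$ on $D'$, while $\rho=0$ and $\nabla\rho\ne0$ on $\partial D'$. After multiplying $\rho$ by a constant, $\rho(w)-|w|^2$ is plurisubharmonic on $D'$. Then so is $\rho(w)-|w-a|^2$, for every $a\in\mathbb C^n$.

We record three elementary facts. First, by Taylor's formula and the boundedness of $D'$,
$$-\rho(w)=|\nabla\rho(a)|\,\operatorname{Re}\langle w-a,\nu_a\rangle+O(|w-a|^2)\tag{1}$$
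uniformly for $a\in\partial D'$ and $w\in D'$.

Second, suppose a domain $G$ has $C^2$ boundary near $0\in\partial G$, with inner normal $e_1$ at $0$. Writing the boundary as a graph gives
$$d_G(z)=\operatorname{Re}z_1+O(|z|^2)\qquad(z\in G,\ z\to0).\tag{2}$$

Third, for any $x,y$ in the unit ball there are a holomorphic map $\psi$ from $\mathbb D$ to the ball and a point $\lambda\in\mathbb D$ such that
$$\psi(0)=y,\qquad\psi(\lambda)=x,\qquad 1-|\lambda|^2=\frac{(1-|x|^2)(1-|y|^2)}{|1-\langle x,y\rangle|^2}.\tag{3}$$
To get $\psi$, compose a linear disc with the Möbius involution exchanging $0$ and $y$; see [R, Theorem 2.2.2].

The key estimate is a Harnack inequality for the functions
$$\tau_a(w)=|\langle w-a,\nu_a\rangle|+|w-a|^2\qquad(a\in\partial D',\ w\in D').$$

**Lemma 2.** *For every holomorphic $\varphi:\mathbb D\to D'$, every $a\in\partial D'$ and every $\lambda\in\mathbb D$,*
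$$\tau_a(\varphi(\lambda))\le\frac{C}{1-|\lambda|^2}\,\tau_a(\varphi(0)).$$

*Proof.* Replacing $\varphi(\lambda)$ by $\varphi(r\lambda)$ and letting $r\uparrow1$ at the end, we may assume that $\varphi$ maps a neighbourhood of $\overline{\mathbb D}$ into $D'$. Put
$$h=\langle\varphi-a,\nu_a\rangle,\qquad s=|\varphi-a|^2,\qquad u=s-\rho\circ\varphi .$$
Then $h$ is holomorphic, $s$ is subharmonic, and $u$ is superharmonic. Since $u=s+|\rho\circ\varphi|$, (1) gives
$$C^{-1}u\le|\operatorname{Re}h|+s\le Cu .$$
Schwarz's integral formula for $h$ and the Poisson inequality for $s$ yield
$$|h(\lambda)|+s(\lambda)\le|h(0)|+\frac{1+|\lambda|}{1-|\lambda|}\int_0^{2\pi}\bigl(|\operatorname{Re}h|+s\bigr)(e^{i\theta})\,\frac{d\theta}{2\pi}.$$
As $u$ is superharmonic, the integral is at most $Cu(0)\le C\tau_a(\varphi(0))$. ∎

**Lemma 3.** *Let $v$ be a positive continuous superharmonic function on $\mathbb H$, and let $t_j\to0^+$. Suppose that $v_j(\zeta)=v(t_j\zeta)/t_j$ converges locally uniformly to a function $V:\mathbb H\to\mathbb R$. Then $V(\zeta)=c\operatorname{Re}\zeta$ for some $c>0$.*

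*Proof.* Write $\zeta=x+iy$, and put $m(u)=\liminf_{\mathbb H\ni\zeta\to0}u(\zeta)/x$. Let $S$ be the rectangle $0<x<1$, $|y|<\pi/2$, and let $E$ be its closed right side. The harmonic function $\frac12\sinh x\cos y$ is less than $1$ on $E$ and vanishes on the other three sides. So if $u$ is continuous and superharmonic on $\mathbb H$, and $u\ge0$ on $S$, the minimum principle gives $u\ge\frac12(\min_Eu)\sinh x\cos y$ on $S$. Hence
$$\min_E u\le 2\,m(u).\tag{4}$$

Put $c=m(v)$, and note that $m(v_j)=c$ for all $j$. By (4), $c>0$. The definition of $c$ gives $V\ge cx$; in particular $c<\infty$.

Let $\beta<c$. For large $j$ we have $v_j-\beta x\ge0$ on $S$, so (4) gives
$$\min_E\,(v_j-\beta x)\le2(c-\beta).$$
Let $j\to\infty$ and then $\beta\uparrow c$. We find that the nonnegative superharmonic function $V-cx$ vanishes at a point of $E\subset\mathbb H$. It therefore vanishes identically. ∎

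## 3. Proof of Theorem 1

### Step 1. A Julia inequality

After a dilation of $D$, we may assume that $B(a+\nu_a,1)\subset D$ for all $a\in\partial D$ near $p$.

By (R) there are points $z^j\to p$ with $d_{D'}(f(z^j))\le Cs_j$, where $s_j=d_D(z^j)$. Let $p^j\in\partial D$ and $q^j\in\partial D'$ be boundary points nearest to $z^j$ and $f(z^j)$ respectively. Then $p^j\to p$, and for large $j$
$$z^j=p^j+s_j\nu_{p^j},\qquad\tau_{q^j}(f(z^j))\le Cs_j .$$
Choose unitary maps $U_j$ with $U_je_1=\nu_{p^j}$. Passing to a subsequence, we have $U_j\to U$ and $q^j\to q\in\partial D'$. After translations and unitary changes of coordinates in the source and in the target,
$$p=q=0,\qquad U=I,\qquad\nu_p=\nu_q=e_1 .$$

Let $B=B(e_1,1)=\{2\operatorname{Re}z_1>|z|^2\}\subset D$. The map $z\mapsto f(p^j+U_jz)$ sends $B$ into $D'$ and $s_je_1$ to $f(z^j)$. Fix $z\in B$. By (3) with $x=z-e_1$ and $y=(s_j-1)e_1$, there is a disc in $B$ centred at $s_je_1$ and passing through $z$. Applying Lemma 2 to its image, we get
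$$\tau_{q^j}\bigl(f(p^j+U_jz)\bigr)\le C\,\frac{|z_1+s_j-s_jz_1|^2}{s_j(2-s_j)\,(2\operatorname{Re}z_1-|z|^2)}\;s_j .$$
Letting $j\to\infty$ gives
$$\tau_q(f(z))\le\frac{C\,|z_1|^2}{2\operatorname{Re}z_1-|z|^2}\qquad(z\in B).\tag{5}$$
By (2), the points of a cone at $p$ that are close to $p$ lie in $B$, and there the right side is $O(|z|)$. So $f$ has non-tangential limit $q$ at $p$.

### Step 2. Rescaled limits of $f$ are linear on the normal line

For $t>0$ put
$$\Lambda_tz=(tz_1,\sqrt t\,\tilde z),\qquad F_t=\Lambda_t^{-1}\circ f\circ\Lambda_t,\qquad N(w)=|w_1|+|\tilde w|^2 .$$
Then $N\circ\Lambda_t=tN$, and $N\le\tau_q\le CN$ on $D'$. Hence (5) gives
$$N(F_t(z))\le\frac{C\,|z_1|^2}{2\operatorname{Re}z_1-|\tilde z|^2-t|z_1|^2}\tag{6}$$
on $\Lambda_t^{-1}B$, which is the set where the denominator is positive. As $t\downarrow0$, these sets increase to $\Omega=\{2\operatorname{Re}z_1>|\tilde z|^2\}$. By Montel's theorem, every sequence $t_j\to0^+$ has a subsequence along which $F_{t_j}$ converges locally uniformly to a holomorphic map $F:\Omega\to\mathbb C^n$.

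We claim that for every such limit $F$ there is $\alpha>0$ with
$$F(\zeta e_1)=\alpha\zeta e_1\qquad(\zeta\in\mathbb H).\tag{7}$$

Put $g(\zeta)=F(\zeta e_1)$. By Taylor's formula, as $t\to0$,
$$-\rho(\Lambda_tw)/t\longrightarrow\kappa\operatorname{Re}w_1-Q(\tilde w)$$
locally uniformly in $w\in\mathbb C^n$. Here $\kappa=|\nabla\rho(0)|>0$, and $Q$ is the quadratic Taylor term of $\rho(0,\cdot)$ at $0$. The function
$$v(\zeta)=-\rho\Bigl(f\Bigl(\frac{\zeta}{1+\zeta}\,e_1\Bigr)\Bigr)$$
is positive, continuous and superharmonic on $\mathbb H$. Moreover, locally uniformly on $\mathbb H$,
$$\frac{v(t_j\zeta)}{t_j}=-\frac1{t_j}\,\rho\Bigl(\Lambda_{t_j}F_{t_j}\Bigl(\frac{\zeta}{1+t_j\zeta}\,e_1\Bigr)\Bigr)\longrightarrow\kappa\operatorname{Re}g_1(\zeta)-Q(\tilde g(\zeta)).$$
By Lemma 3 there is $c>0$ such that
$$\kappa\operatorname{Re}g_1(\zeta)-Q(\tilde g(\zeta))=c\operatorname{Re}\zeta .\tag{8}$$

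Applying $\partial^2/\partial\zeta\,\partial\bar\zeta$ to (8) shows that the Levi form of $Q$ vanishes on the vector $d\tilde g/d\zeta$. This form is positive definite, so $\tilde g$ is constant. By (6), $g(x)\to0$ as $x\downarrow0$ along the real axis, so $\tilde g=0$. Now (8) says that $\kappa g_1(\zeta)-c\zeta$ is an imaginary constant, and the same limit shows that this constant is $0$. This proves (7), with $\alpha=c/\kappa$.

### Step 3. Points that are close in the Kobayashi distance are close after rescaling

We claim that for all $b,w\in D'$, with $t=|b|$,
$$\min\{1,\ |\Lambda_t^{-1}(w-b)|\}\le C\,k_{D'}(b,w).\tag{9}$$

Fix $b$ and call the left side $\chi(w)$, so that $\chi(b)=0$. By definition, $k_{D'}(b,w)$ is the infimum of $\sum_i\operatorname{artanh}|\lambda_i|$ over finite chains of holomorphic discs $\varphi_1,\dots,\varphi_\ell:\mathbb D\to D'$ with
$$\varphi_1(0)=b,\qquad\varphi_i(\lambda_i)=\varphi_{i+1}(0),\qquad\varphi_\ell(\lambda_\ell)=w.$$
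So it suffices to prove, for every holomorphic $\varphi:\mathbb D\to D'$, that
$$\chi(\varphi(\lambda))\le\chi(\varphi(0))+C|\lambda| .$$

If $\chi(\varphi(0))=1$ or $|\lambda|\ge\frac12$, this holds with $C=2$. Otherwise $|\Lambda_t^{-1}\varphi(0)|\le C$, because $|\Lambda_t^{-1}b|^2\le1+|b|\le C$. Lemma 2 with $a=q$, together with the homogeneity of $N$, gives
$$N(\Lambda_t^{-1}\varphi(\zeta))\le C\,N(\Lambda_t^{-1}\varphi(0))\le C\qquad(|\zeta|\le\tfrac12).$$
Thus $|\Lambda_t^{-1}\varphi|\le C$ on the disc of radius $\frac12$. The Schwarz lemma now gives $|\Lambda_t^{-1}(\varphi(\lambda)-\varphi(0))|\le C|\lambda|$. This proves (9).

### Step 4. Conclusion

Suppose the theorem fails for some $M$ and $\eta$. Then there are points $b^j\in\Gamma_{D'}(0,M)$ and $w^j\in D'$ with
$$b^j\to0,\qquad k_{D'}(b^j,w^j)\to0,\qquad w^j\notin f(D\cap B(0,\eta)).$$
Put $t_j=|b^j|$. Pass to a subsequence along which $F_{t_j}\to F$ as in Step 2 and $b^j_1/t_j\to\omega\in\mathbb C$. By (2), $\operatorname{Re}\omega\ge1/M$. Also $|\tilde b^j|/\sqrt{t_j}\le\sqrt{t_j}\to0$, so $\Lambda_{t_j}^{-1}b^j\to\omega e_1$. By (9) and (7),
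$$y^j:=\Lambda_{t_j}^{-1}w^j\longrightarrow\omega e_1=F(\xi),\qquad\text{where }\xi=(\omega/\alpha)\,e_1\in\Omega .$$

The points $\Lambda_{t_j}\xi=t_j\xi$ tend to $p$ in the complex normal line, and by (2) they eventually lie in a fixed cone. Conjugation by a linear map preserves determinants, so (J) gives
$$|\det dF(\xi)|=\lim_j|\det dF_{t_j}(\xi)|=\lim_j|\det df(t_j\xi)|>0 .$$

Put $L=dF(\xi)$, and choose a closed ball $K\subset\Omega$ centred at $\xi$ on which $\|I-L^{-1}dF\|<\frac12$. For large $j$, the map
$$z\longmapsto z-L^{-1}\bigl(F_{t_j}(z)-y^j\bigr)$$
is $\frac12$-Lipschitz on $K$, and the distance by which it moves $\xi$ tends to $0$. It is therefore eventually a contraction of $K$ into itself, and has a fixed point $\xi^j\in K$. Then $F_{t_j}(\xi^j)=y^j$, that is,
$$f(\Lambda_{t_j}\xi^j)=w^j .$$
But $\Lambda_{t_j}\xi^j\in D$ and $\Lambda_{t_j}\xi^j\to0$. This contradicts the choice of $w^j$, and Theorem 1 is proved. ∎
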